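\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{ques}{Question}[section]
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\W{\mathcal{W}}
\def\P{\mathbb{P}}

\begin{document}

\title[Universality over non-amenable groups]{Universality for subshifts with specification over non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Krieger theorem for subshifts of finite type with specification over all non-amenable countable groups. If the shift action is faithful, every free ergodic action whose Rokhlin entropy is positive and below the capacity of the subshift embeds with full support. For sofic groups this bound is optimal. It equals the topological entropy under strong spatial mixing, but over every non-amenable sofic group it can be strictly smaller.
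\end{abstract}

\section{Introduction}

Let $G$ be a countably infinite group. By an action we mean a measure preserving action of $G$ on a standard probability space $(X,\mu)$. The \textbf{Rokhlin entropy} $h(X)$ of an ergodic action is the infimum of the Shannon entropies of its generating partitions. For free actions of amenable groups it is the Kolmogorov--Sinai entropy. The action \textbf{embeds} in a subshift $Y\subset A^G$, with $A$ finite, when it is isomorphic to $(Y,\nu)$ for some invariant measure $\nu$. It \textbf{embeds fully} when $\nu$ can be chosen with full support. The subshift is \textbf{(fully) $\{h\in I\}$-universal} when all free ergodic actions with entropy in the interval $I$ embed (fully).

For $G=\mathbb Z$, universality goes back to Krieger \cite{Kr} for full shifts and to Lind and Thouvenot \cite{LT} for hyperbolic toral automorphisms. Following Quas and Soo \cite{QS}, Burguet \cite{Bu} showed that a weak form of specification is enough. For $\mathbb Z^d$ there are the theorems of Robinson and \c{S}ahin \cite{RS} and of Chandgotia and Meyerovitch \cite{CM}. Downarowicz, Weiss, Wi\k{e}cek and Zhang \cite{DWWZ} treated subshifts with specification containing a free point over all amenable groups. In these results the threshold is the topological entropy. The proofs glue large blocks along negligible boundaries, which is impossible in a non-amenable group.

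Beyond amenability, Seward \cite{S1} proved that the full shift on $k$ symbols is $\{h<\log k\}$-universal for every $G$. In this paper we treat subshifts with constraints, and we determine the quantity which replaces the topological entropy. \\

The shift action is $(gy)_h=y_{hg}$. It is \textbf{faithful} when only $1\in G$ acts trivially on $Y$; otherwise no free action embeds. The subshift has the \textbf{specification property} (it is strongly irreducible) when there is a finite symmetric set $K\ni 1$ such that, for all $E\subset G$ and $y,y'\in Y$, some point of $Y$ agrees with $y'$ on $E$ and with $y$ off $KE$. It has the \textbf{Markov property} (see \cite{BGL}) when each finite $C\subset G$ has a finite \textbf{memory set} $C'\supset C$: if $y,y'\in Y$ agree on $C'\setminus C$, the configuration equal to $y'$ on $C$ and to $y$ off $C$ lies in $Y$. Every subshift of finite type has the Markov property.

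\begin{defi}
Let $\alpha=(\alpha_g)_{g\in G}$ be i.i.d. with values in a finite set, and let $z=(z_g)_{g\in G}$ be i.i.d. uniform on $[0,1]$ and independent of $\alpha$. A \textbf{code} is an equivariant measurable map $\Phi(\alpha,z)$ with values almost surely in $Y$. Its \textbf{rate} is the mutual information
$$I(\Phi):=I\big(\alpha_1\,;\,(\Phi(\alpha,z),z)\big).$$
The \textbf{capacity} $c(Y)$ is the supremum of the rates of all codes, and $0$ if there is no code.
\end{defi}

A code need not be injective, and any code gives a lower bound for $c(Y)$. We call $Y$ \textbf{stable} when nearly admissible labellings of free actions are close to admissible ones (Definition \ref{stable}). This holds under \textbf{topological strong spatial mixing} (TSSM, see \cite{Br1}): $Y$ is defined by finitely many forbidden patterns, and every pattern in which none of them occurs extends to a point of $Y$. Examples are the subshifts of finite type with a \textbf{safe symbol}, i.e. a letter which may replace any other, and the proper colourings with more colours than the degree.

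Our main result is the following.

\begin{theo}\label{main}
Let $Y$ be a faithful subshift with the specification and Markov properties. Let $X$ be a free ergodic action with $h(X)<c(Y)$. Assume that
\begin{enumerate}
\item[(a)] $G$ is non-amenable and $h(X)>0$, or
\item[(b)] $Y$ is stable.
\end{enumerate}
Then $X$ embeds fully in $Y$. Conversely, a Bernoulli shift which embeds in $Y$ has base entropy at most $c(Y)$.
\end{theo}

Over a sofic group the Rokhlin entropy of a Bernoulli shift is its base entropy (\cite{Bo1,KL}, see also \cite{S1}). So the bound is sharp, and Bernoulli shifts are the hardest actions to embed.

\begin{cor}\label{sharp}
Let $G$ be non-amenable and sofic, and let $Y$ be a faithful subshift with the specification and Markov properties. For $t>0$ the following are equivalent:
\begin{enumerate}
\item $Y$ is fully $\{0<h<t\}$-universal;
\item every Bernoulli shift with base entropy in $(0,t)$ embeds in $Y$;
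\item $t\le c(Y)$.
\end{enumerate}
Moreover $c(Y)>0$ if and only if some invariant measure on $Y$ is a factor of a Bernoulli shift.
\end{cor}

Simple codes give explicit generator theorems, valid for every $G$.

\begin{cor}\label{col}
Let $S\subset G\setminus\{1\}$ be symmetric with $\Delta\geq1$ elements, and let $k>\Delta$. Every free ergodic action with
$$h(X)<\frac1{\Delta+1}\sum_{j=0}^{\Delta}\log(k-j)$$
has a generating partition $\{P_1,\dots,P_k\}$ such that $sP_i\cap P_i=\emptyset$ for all $s\in S$ and all $i$.
\end{cor}

We then compare the capacity with the topological entropy $h_\Sigma(Y)$ along a sofic approximation $\Sigma$. They agree under strong spatial mixing (Definition \ref{ssm}).

\begin{theo}\label{equal}
Let $G$ be sofic and let $Y$ be faithful, with TSSM and strong spatial mixing. Then $c(Y)=h_\Sigma(Y)$ for every $\Sigma$. In particular $Y$ is fully $\{h<h_\Sigma(Y)\}$-universal.
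\end{theo}

This applies to proper colourings with $k>2\Delta$ colours, by Dobrushin's condition, and to independent sets when $\Delta\le5$, by \cite{We}. In general, however, the theorems of \cite{Bu,CM,DWWZ} fail as soon as the group is not amenable.

\begin{theo}\label{gap}
Let $G$ be non-amenable and sofic. There are a subshift of finite type $Y$ with a safe symbol and a Bernoulli shift $X$ such that $h(X)<h_\Sigma(Y)$ for every $\Sigma$, and $X$ does not embed in $Y$.
\end{theo}

Together with \cite{DWWZ}, this shows that a sofic group is amenable if and only if all its subshifts of finite type with a safe symbol are universal up to their topological entropy. Three points are left open.

\begin{ques}
Can the Markov property be removed from Theorem \ref{main}? Can one allow $h(X)=0$ in case (a)? Does the theorem hold in the almost Borel category?
\end{ques}

Let us outline the proof of Theorem \ref{main}. We regard a code as a noisy channel from $\alpha$ to $Y$, and we send a generator of $X$ through it with Shannon's random codebooks \cite{Sh}. Whatever the message, the input is exactly i.i.d. The output therefore lies in $Y$, and no gluing of blocks is needed. The codebooks require much randomness. In case (a) we draw it from a Bernoulli factor of $X$ of tiny entropy, which by non-amenability factors onto every Bernoulli shift. We obtain a map to $Y$ which determines $X$ up to an arbitrarily small relative entropy. This remainder is written in a set of switchable markers reserved in advance. In case (a), specification is used only to build these markers and to get full support.

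Section 2 contains the tools and the construction of the markers. Theorem \ref{main} is proved in Section 3, and Section 4 deals with the value of the capacity.

\section{Markers in subshifts with specification}

\subsection{Notation and tools}
A pattern $w\in A^E$ is \textbf{admissible} when it is the restriction of a point of $Y$. It occurs in $y$ at $g$ when $y_{hg}=w_h$ for all $h\in E$. We let $\E(X,Y)$ be the set of equivariant measurable maps $\phi:X\to Y$, modulo null sets. Such a map is determined by $\phi_1(x):=\phi(x)_1$, since $\phi(x)_g=\phi_1(gx)$. The distance $d(\phi,\psi):=\mu\{\phi_1\ne\psi_1\}$ is complete. The \textbf{law} of $\phi$ is $\phi_*\mu$.

\begin{defi}\label{stable}
$Y$ is stable when for every $\delta>0$ there are a finite $F\subset G$ and $\epsilon>0$ with the following property. If $X$ is free, $u:X\to A$ is measurable, and $(u(gx))_{g\in F}$ is admissible outside a set of measure less than $\epsilon$, then $\mu\{\phi_1\ne u\}<\delta$ for some $\phi\in\E(X,Y)$.
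\end{defi}

We write $\sigma(\xi)$ for the \emph{invariant} $\sigma$-algebra generated by a partition or a function $\xi$. Let $X$ be ergodic and non-atomic, and let $\F$ be an invariant $\sigma$-algebra. We say that $\xi$ \textbf{generates over} $\F$ when $\sigma(\xi)\vee\F$ is the whole $\sigma$-algebra. The relative Rokhlin entropy $h(X|\F)$ is the infimum of $H(\xi|\F)$ over such countable partitions. We abbreviate $h(X|\sigma(\phi))$ to $h(X|\phi)$. Four known results will be used.

\begin{itemize}
\item[(K)] (Seward \cite[Theorem 1.1]{S1}.) If $h(X|\F)<H(p)$ for a probability vector $p$, then some partition with distribution $p$ generates over $\F$. The action need not be free.
\item[(S)] (Seward \cite{S2}, relative factor theorem.) If $X$ is free and $H(p)\le h(X|\F)$, there is a partition $b$ with distribution $p$ whose translates are independent and such that $\sigma(b)$ is independent of $\F$. We use this only when $\F$ contains a free factor.
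\item[(F)] (Seward and Tucker-Drob \cite{ST}.) A free action has free factors generated by two-set partitions of arbitrarily small entropy.
\item[(B)] (Bowen \cite{Bo2}.) Over a non-amenable group all nontrivial Bernoulli shifts factor onto each other.
\end{itemize}

By (K), the partition generating over $\F\vee\sigma(\beta)$ can be taken with unconditional entropy close to $h(X|\F\vee\sigma(\beta))$. Hence, for every finite partition $\beta$,
\begin{equation}\label{sub}
h(X|\F)\le H(\beta|\F)+h(X|\F\vee\sigma(\beta)).
\end{equation}
In particular $h(X|\F\vee\sigma(u))$ is uniformly continuous in $u$, for functions $u$ with a fixed finite range and the distance $\mu\{u\neq u'\}$.

In the rest of this section and in Section 3, $Y$ is faithful and has the specification and Markov properties.

\subsection{Full support}

\begin{lemma}\label{plant}
Let $X$ be free. The maps whose law has full support are dense in $\E(X,Y)$.
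\end{lemma}

\begin{proof}
Let $\phi\in\E(X,Y)$ and let $w$ be an admissible pattern on a finite set $E$. Let $C'$ be a memory set for $C=KE$. For each admissible pattern on $C'$, specification gives an admissible pattern which agrees with it on $C'\setminus C$ and equals $w$ on $E$. We fix one such replacement.

Take $U\subset X$ of small positive measure such that the sets $cU$, $c\in C'$, are disjoint. Perform the replacement in $\phi(x)$ at every $g$ with $gx\in U$. The corresponding sets $C'g$ are disjoint. By the Markov property finitely many replacements give a point of $Y$, and so do all of them since $Y$ is closed. The new map is within $|C|\mu(U)$ of $\phi$, and its law charges $w$.

We do this successively for all finite admissible patterns. We take the changes summable, and so small that each pattern already treated keeps half of its probability. The limit has full support.
\end{proof}

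\subsection{Switchable markers}
Markers for subshifts with specification on groups were built in \cite{BCR,DWWZ}. The version we need has a core of fixed size, and we prove it by counting.

\begin{lemma}\label{mark}
There is a finite set $C\subset G$ with the following property. For every $m$ there are a finite $F\supset C$ and admissible patterns $p_0\ne p_1$ on $F$, equal off $C$, such that, if we call $g$ a \textbf{marker} of $y$ of \textbf{type} $i$ when $p_i$ occurs in $y$ at $g$:
\begin{enumerate}
\item changing the types of any set of markers of $y\in Y$ gives a point of $Y$ with the same markers;
\item under any invariant measure, $1$ is a marker with probability at most $1/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Y$ has two points, specification gives $y^0,y^1\in Y$ which differ at $1$ and agree off $C:=K$. Let $C'$ be a memory set for $C$. Put
$$J:=\{k\in G:\ y_k=y_1\text{ for all }y\in Y\}.$$
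This set is finite, because it is contained in $K$. Some point of $Y$ has different letters at $h$ and $h'$ exactly when $h'h^{-1}\notin J$. For $k\ne1$ the set $T_k:=\{t:\ tkt^{-1}\notin J\}$ is nonempty by faithfulness. It is a union of cosets of the centralizer of $k$, and its complement is a union of at most $|J|$ such cosets. Whether the centralizer is finite or not, $T_k$ is therefore infinite.

We may assume $m$ large. Choose a symmetric set $B\supset C'$ with $m\le|B|=O(m)$ which contains $m$ elements of $T_k$ for each $k\in J\setminus\{1\}$. Let $F:=B^5$.

Fix $g\in B^6\setminus\{1\}$ and write $g=g_1g_2$ with $g_i\in B^3$. For $a\in B^2$, both $h=ag_2$ and $hg^{-1}=ag_1^{-1}$ lie in $F$. Moreover $(hg^{-1})h^{-1}=a\gamma a^{-1}$ with $\gamma=(g_2g_1)^{-1}\ne1$. We claim that $a\gamma a^{-1}\notin J$ for at least $m$ elements $a\in B^2$. Either this holds for all $a\in B$, or $k=a_0\gamma a_0^{-1}\in J$ for some $a_0\in B$, and then it holds for all $a\in(T_k\cap B)a_0$.

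We thus have $m$ values of $h$ for which $P_h=\{h,hg^{-1}\}$ lies in $F$ and is separated by some point of $Y$. Each set $KP_h$ meets at most $4|K|^2$ of the others, and at most $2|K||C'|$ of them meet $C'$. So we can select $\kappa m$ values for which the sets $KP_h$ are pairwise disjoint and disjoint from $C'$, where $\kappa>0$ does not depend on $m$ or $g$.

Let $y^*$ be uniformly distributed on the finite set of points of $Y$ which agree with $y^0$ on $C'$ and off $KF$. Given $y^*$ off a selected set $KP_h$, there are at most $|A|^{2|K|}$ completions. By specification one of them separates $P_h$. Hence the probability that, for some $g$, no selected pair is separated is at most
$$|B|^6\big(1-|A|^{-2|K|}\big)^{\kappa m}<1 .$$
So we can fix $y^*$ such that for each $g\in B^6\setminus\{1\}$ there is $h$ with $h,hg^{-1}\in F\setminus C$ and $y^*_h\ne y^*_{hg^{-1}}$. Let $p_0=y^*|_F$, and let $p_1$ be $p_0$ with $y^1$ written on $C$. It is admissible by the Markov property.

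If $1$ and $g\in B^6\setminus\{1\}$ were both markers of $y$, the letter $y_h$ would equal both $y^*_h$ and $y^*_{hg^{-1}}$. Therefore distinct markers $s,t$ satisfy $ts^{-1}\notin B^6$. This gives $Bs\cap Bt=\emptyset$, which implies (2). It also gives $Ct\cap Fs=\emptyset$, so changing a type does not affect the other markers. As in Lemma \ref{plant}, the new configuration $y'$ lies in $Y$. Finally let $s$ be a marker of $y'$ whose type was not changed. Then $Fs$ meets none of the modified sets $Ct$, because each such $t$ is another marker of $y'$. So $s$ was already a marker of $y$.
\end{proof}

Once the markers are chosen, we let $\bar y$ be the point obtained from $y$ by giving type $0$ to all its markers. The map $y\mapsto\bar y$ is continuous and equivariant, and
\begin{equation}\label{bar}
d(\phi,\bar\phi)\le|C|\,\mu\{x:\ 1\text{ is a marker of type $1$ of }\phi(x)\}\le |C|/m .
\end{equation}

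\section{Embedding actions of entropy below the capacity}

\subsection{Generators carried by a given set}
Let $X$ be ergodic and let $\F$ be a non-atomic invariant $\sigma$-algebra. An \textbf{$\F$-map} is a bijection between two sets of $\F$ which coincides with elements of $G$ on the pieces of a countable $\F$-measurable partition. By ergodicity, any two sets of $\F$ of equal measure are related by an $\F$-map. So each $D\in\F$ of measure $1/n$ is the base of a \textbf{tower}: there are $\F$-maps $\theta_1,\dots,\theta_n$ with domain $D$ whose images partition $X$.

The next lemma follows from (K) by the change of acting group used in \cite[Section 3]{S1}. A function on $D$ is extended to $X$ by an extra value.

\begin{lemma}\label{loc}
Let $D\in\F$ have measure $1/n$, and assume $h(X|\F)<\frac1n\log M$. Then some $\zeta:D\to\{1,\dots,M\}$ generates over $\F$.
\end{lemma}

\begin{proof}
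By (K) there is $\xi$ generating over $\F$ with $nH(\xi)<\log M$. Let $\beta=\bigvee_i\theta_i^{-1}\xi$, a partition of $D$. Its entropy for the normalized measure is at most the sum of the entropies of $\xi$ on the $n$ levels. By concavity this is at most $nH(\xi)$.

For each $g\in G$, extend the restriction of $g$ to $D\cap g^{-1}D$ to an $\F$-map $\gamma_g$ of $D$ onto itself. The countably infinite group $\Gamma$ generated by the $\gamma_g$ acts ergodically on $D$ and preserves $\F|_D$. For $x\in D$ and $g\in G$ we have $gx=\theta_i\gamma_sx$, where $i$ and $s$ can be chosen as $\F$-measurable functions of $x$. Hence $\beta$ generates over $\F|_D$ for $\Gamma$.

By (K) applied to $\Gamma$, some $\zeta:D\to\{1,\dots,M\}$ generates over $\F|_D$. Elements of $\Gamma$ are $\F$-maps, so $\sigma(\zeta)\vee\F$ contains all measurable subsets of $D$. Using the $\theta_i$, it contains all measurable subsets of $X$.
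\end{proof}

\subsection{Random coding}

\begin{prop}\label{approx}
Let $X$ be a free ergodic action, and assume (a) or (b). Let $\Phi$ be a code with law $\nu$ and $I(\Phi)>h(X)$. For all $\eta>0$ and all finite $E_0\subset G$ there is $\phi\in\E(X,Y)$ such that $h(X|\phi)<4\eta$ and the law of $\phi$ on $E_0$ is $\eta$-close to that given by $\nu$.
\end{prop}

\begin{proof}
Let $\lambda$ be the distribution of $\alpha_1$, with support $L$. Choose $h(X)<R'<R<I(\Phi)$. There is a finite-valued function $o$ of $(\Phi(\alpha,z),z)$ such that $I(\alpha_1;o)>R$. For $a\in L$ and a value $v$ of $o$ of positive probability, put
$$\iota(a,v):=\log\frac{\P(\alpha_1=a,\ o=v)}{\lambda(a)\,\P(o=v)}\in[-\infty,\infty).$$
The variable $\iota(\alpha_1,o)$ is bounded with mean $I(\alpha_1;o)$, and $\sum_a\lambda(a)e^{\iota(a,v)}=1$.

By (F), take a free factor $\W$ of $X$ generated by a partition of entropy less than $\eta$. Let $n$ be large and $M=\lceil e^{nR'}\rceil$. Take a tower of $\W$-maps $\theta_1,\dots,\theta_n$ with base $D\in\W$. For $x\in D$ write $\theta_ix=g_ix$. The elements $g_i=g_i(x)$ are distinct and $\W$-measurable.

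\medskip\noindent\emph{Step 1: encoding.}
Let $Z$ be the Bernoulli shift with base $(L^M\times[0,1],\ \lambda^M\otimes\mathrm{Leb})$. We write its points as $\omega=(c^1_g,\dots,c^M_g,z_g)_{g\in G}$. Let $\zeta:D\to\{1,\dots,M\}$ be any measurable function. Define $m:X\to\{1,\dots,M\}$ by $m(\theta_ix)=\zeta(x)$. On $X\times Z$ put
$$\alpha_g(x,\omega):=c_g^{m(gx)}.$$
For each fixed $x$, the pair $(\alpha,z)$ has exactly the distribution required by the code. Thus $\Psi:=\Phi(\alpha,z)$ belongs to $\E(X\times Z,Y)$ and has law $\nu$. It depends on $x$ only through the factor $\W\vee\sigma(\zeta)$.

\medskip\noindent\emph{Step 2: decoding.}
For $x\in D$ let $o_i:=o(g_i\Psi,g_iz)$ and
$$S_j:=\sum_{i=1}^n\iota(c^j_{g_i},o_i),\qquad 1\le j\le M.$$
Let $\hat\zeta$ be the least $j$ with $S_j\ge nR$, or $1$ if there is none. It is measurable with respect to $\W$, $\omega$ and $\Psi$.

Fix $x\in D$. For $j=\zeta(x)$, the sum $S_j$ consists of $n$ distinct translates of $\iota(\alpha_1,o)$. Bernoulli shifts are mixing, so the covariance of $\iota(\alpha_1,o)$ with its translate by $g$ tends to $0$ as $g\to\infty$. Hence the variance of $S_j/n$ tends to $0$, uniformly in the choice of $g_1,\dots,g_n$. Therefore $\P(S_j<nR)\to0$ uniformly.

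For $j\ne\zeta(x)$, the letters $c^j_{g_1},\dots,c^j_{g_n}$ are not used in $\alpha$. They are i.i.d. and independent of $(\alpha,z)$. So $e^{S_j}$ has mean $1$, and $\P(S_j\ge nR)\le e^{-nR}$.

Since $Me^{-nR}\to0$ and $\mu(D)=1/n$, the event $\{x\in D,\ \hat\zeta\ne\zeta\}$ has probability less than some $e_n$ independent of $\zeta$, with $ne_n\to0$. By Fano's inequality and $\log M=O(n)$, we may now fix $n$ so large that the following holds:
\begin{equation}\label{fano}
\begin{gathered}
\text{if an $\F$-measurable function equals $\zeta$ off a set of measure $3e_n$,}\\
\text{then } H(\zeta|\F)<\eta .
\end{gathered}
\end{equation}
As $h(X|\W)\le h(X)<\frac1n\log M$, Lemma \ref{loc} gives $\zeta^*:D\to\{1,\dots,M\}$ generating over $\W$. It remains to find the randomness $\omega$ inside $X$.

\medskip\noindent\emph{Step 3: case (a).}
We may assume $\eta<h(X)$, so that $h(X|\W)>0$ by \eqref{sub}. Take increasing sets $D_t\subset D$ of measure $t/n$, for $0\le t\le1$. Let $\zeta_t$ equal $\zeta^*$ on $D_t$ and $1$ on $D\setminus D_t$. The function $t\mapsto h(X|\W\vee\sigma(\zeta_t))$ is continuous, positive at $0$ and zero at $1$. So we can choose $\zeta=\zeta_t$ such that $\mathcal G:=\W\vee\sigma(\zeta)$ satisfies
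$$0<h(X|\mathcal G)<\eta .$$
By (S) there is a two-set partition $b$ with $0<H(b)<\eta$ which generates a Bernoulli factor independent of $\mathcal G$. By (B) there is a $\sigma(b)$-measurable factor map $\pi:X\to Z$. Then $\mathcal G$ and $\pi$ generate a copy of the product of the factor $\mathcal G$ with $Z$.

Consequently $\phi(x):=\Psi(x,\pi(x))$ is well defined, lies in $\E(X,Y)$ and has law $\nu$. By Step 2, $\zeta$ agrees off a set of measure $e_n$ with a function measurable for $\sigma(\phi)\vee\W\vee\sigma(b)$. By \eqref{sub} and \eqref{fano},
$$h(X|\phi)\le\eta+H(b)+H\big(\zeta\,|\,\sigma(\phi)\vee\W\vee\sigma(b)\big)+h(X|\mathcal G)<4\eta .$$

\medskip\noindent\emph{Step 4: case (b).}
Take $\zeta=\zeta^*$. We simulate $\omega$ by the method of Ab\'ert and Weiss \cite{AW}. Call a finite-valued function on $X\times Z$ \textbf{elementary} when it is determined by a finite partition of $X$ and by finite partitions of finitely many coordinates of $\omega$. For $\tau:X\to L^M\times[0,1]$ and $s$ elementary, put $s^\tau(x):=s(x,(\tau(gx))_g)$. This operation commutes with translations.

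Given finitely many elementary functions, some $\W$-measurable $\tau$ makes the joint law of the $s^\tau$ arbitrarily close to that of the $s$. Indeed, let $F_0\subset G$ be the set of coordinates they use. Since $\W$ is free, it has a finite partition with atoms of measure less than any given $\delta_0$, such that the points $gx$, $g\in F_0$, lie in distinct atoms \cite{KST}. Let $\tau$ take independent values with law $\lambda^M\otimes\mathrm{Leb}$ on the atoms. The measure of each event defined by the $s^\tau$ then has the correct mean. Its variance is at most $|F_0|^2\delta_0$, which proves the claim.

By Step 2 there are a finite $E\supset E_0$, an elementary function $s$ whose partition of $X$ lies in $\W$, and a function $f$, such that $f(s,\Psi|_E)=\zeta$ off a set of probability $2e_n$. Let $\delta$ be small, and take $F$ and $\epsilon$ from Definition \ref{stable}. Choose an elementary $u:X\times Z\to A$ equal to $\Psi_1$ off a set of probability less than $\min(\delta,\epsilon/|F|)$. Then choose $\tau$ as above for $s$, $\zeta$ and the translates of $u$ by $E\cup F$.

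If $\tau$ is accurate enough, $(u^\tau(gx))_{g\in F}$ is admissible outside a set of measure less than $\epsilon$. So there is $\phi\in\E(X,Y)$ with $\mu\{\phi_1\ne u^\tau\}<\delta$. For $\delta$ small and $\tau$ accurate, the law of $\phi$ on $E_0$ is $\eta$-close to that given by $\nu$, and $f(s^\tau,\phi|_E)=\zeta$ off a set of measure $3e_n$. The function $s^\tau$ is $\W$-measurable and $\zeta$ generates over $\W$. By \eqref{sub} and \eqref{fano} we get $h(X|\phi)<2\eta$.
\end{proof}

\subsection{From approximate to exact embeddings}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a code $\Phi^0$ with $I(\Phi^0)>h(X)$. The rate is a supremum of mutual informations of finite partitions. It is therefore lower semicontinuous for $d$, when the law of $\alpha$ is fixed. Take $\delta>0$ such that all codes within $\delta$ of $\Phi^0$ have rate larger than $h(X)$.

Fix markers as in Lemma \ref{mark}, with $m\ge2$ and $|C|/m<\delta/2$. By Lemma \ref{plant} there is a code $\Phi^1$ within $\delta/2$ of $\Phi^0$ whose law has full support. By \eqref{bar}, the code $\Phi:=\bar\Phi^1$ has rate larger than $h(X)$. Under its law, $1$ is a marker of type $0$ with some probability $v>0$, and there are no markers of type $1$. Fix an integer $n>4/v$.

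Apply Proposition \ref{approx} to $\Phi$ with $E_0=F$ and $\eta$ very small. Then perturb the resulting map slightly, using Lemma \ref{plant}. We get $\phi\in\E(X,Y)$ whose law has full support, for which $h(X|\phi)$ and the frequency of markers of type $1$ are as small as we wish. By \eqref{bar} and the continuity of relative entropy, we can arrange that
$$h(X|\bar\phi)<\frac{\log2}{n}\quad\text{and}\quad\mu(V)>\frac v2,$$
where $V\in\sigma(\bar\phi)$ is the set of $x$ such that $1$ is a marker of $\phi(x)$.

The factor $\sigma(\bar\phi)$ is non-atomic. Otherwise it would be finite by ergodicity, and the support $\{\bar y:y\in Y\}$ of its law would be fixed pointwise by a subgroup of finite index. But by specification, for all $g$ outside a finite set, some point has a marker at $1$ and none at $g$.

For each admissible pattern $w$ with finite domain $E_w$, we can therefore choose $N_w\in\sigma(\bar\phi)$ meeting $\{x:\phi(x)|_{E_w}=w\}$ in positive measure, in such a way that $\sum_w|C||E_w|\mu(N_w)<v/4$. Choose $U\in\sigma(\bar\phi)$ with
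$$U\subset V\setminus\bigcup_wC^{-1}E_wN_w,\qquad\mu(U)=1/n .$$
By Lemma \ref{loc}, some $\zeta:U\to\{0,1\}$ generates over $\sigma(\bar\phi)$.

Let $\psi(x)$ be obtained from $\phi(x)$ by giving type $\zeta(gx)$ to the marker $g$ whenever $gx\in U$. By Lemma \ref{mark} we have $\psi\in\E(X,Y)$ and $\bar\psi=\bar\phi$. Thus $\sigma(\psi)$ contains $\sigma(\bar\phi)$, hence the set $U$, hence the function $\zeta$. So $\sigma(\psi)$ is the whole $\sigma$-algebra, and $\psi$ is an isomorphism from $X$ to $(Y,\psi_*\mu)$. For $x\in N_w$ the points $\psi(x)$ and $\phi(x)$ agree on $E_w$. Hence $\psi_*\mu$ has full support.

Conversely, suppose that a Bernoulli shift embeds in $Y$, and fix a finite partition of its base. We can generate its coordinate at $g$ by letting $\alpha_g$ choose an atom and $z_g$ choose a point in that atom. Composing with the embedding gives a code which determines $\alpha_1$, so its rate is $H(\alpha_1)$. Taking the supremum over partitions, the base entropy is at most $c(Y)$.
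\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
The implications $(3)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$ follow from Theorem \ref{main} and the value of the entropy of Bernoulli shifts. If $c(Y)>0$, the law of a code is a factor of a Bernoulli shift. Conversely, such a measure gives an equivariant map $z\mapsto\Phi^0(z)\in Y$, whose law we may assume to have full support. Then $1$ is a marker with probability $v>0$. Giving each marker $g$ a fair random type $\alpha_g$ defines a code of rate $v\log2$.
\end{proof}

\section{Capacity and topological entropy}

\subsection{Sequential codes}
In the next two subsections $Y$ has TSSM. We let $F$ be a finite symmetric set which contains $1$ and every translate through $1$ of the domain of a forbidden pattern.

\begin{lemma}
$Y$ has the specification and Markov properties, and it is stable.
\end{lemma}

\begin{proof}
The pattern equal to $y'$ on $E$ and to $y$ off $FE$ contains no forbidden pattern, which gives specification. The Markov property holds since $Y$ is of finite type.

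Given $u:X\to A$ on a free action, erase it at the points $x$ where $(u(gx))_{g\in F}$ is not admissible. No forbidden pattern remains. Take a finite measurable colouring of $X$ in which $x$ and $gx$ have different colours for $g\in F\setminus\{1\}$ \cite{KST}. Fill in the erased points one colour after another, each with the first letter which creates no forbidden pattern. This gives stability with $\epsilon=\delta$.
\end{proof}

A \textbf{rule} assigns to each admissible pattern $w$ with domain in $F\setminus\{1\}$ a rational probability vector $q_w$ on $A$, supported on letters which extend $w$ admissibly at $1$. Let $\alpha_g$ be uniform on $\{1,\dots,N\}$, where $N$ is a common denominator. We fill in each site $g$ after the sites of $Fg$ with a smaller label $z$, using $\alpha_g$ to draw a letter from $q_w$, where $w$ is the pattern seen on those sites.

The probability that there is a path of $k$ steps from $g$ with decreasing labels is at most $|F|^k/k!$. So each letter depends almost surely on finitely many labels. No forbidden pattern is ever completed, and we obtain a code $\Phi_q$. The pattern $w$ seen at $1$ is a function of $(\Phi_q,z)$ and is independent of $\alpha_1$. Hence
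\begin{equation}\label{seq}
c(Y)\ge I(\alpha_1;\Phi_q(\alpha,z)_1\,|\,w)=\mathbb E\,H(q_w).
\end{equation}

\begin{proof}[Proof of Corollary \ref{col}]
The proper $k$-colourings of the graph with edges $\{g,sg\}$, $s\in S$, form a faithful subshift with TSSM. Take $F=S\cup\{1\}$, and let $q_w$ be uniform on the colours absent from $w$. The size $j$ of the domain of $w$ is uniform on $\{0,\dots,\Delta\}$, and $H(q_w)\ge\log(k-j)$. We conclude by \eqref{seq} and Theorem \ref{main}(b).
\end{proof}

\subsection{Strong spatial mixing}
For a finite $T\ni1$ and $y\in Y$, let $\pi_T^y$ be the law of the letter at $1$ of a uniformly chosen point of $Y$ which agrees with $y$ off $T$.

\begin{defi}\label{ssm}
$Y$ has \textbf{strong spatial mixing} when for every $\epsilon>0$ there is a finite $F\subset G$ such that $\max_a|\pi_T^y(a)-\pi_T^{y'}(a)|\le\epsilon$ for all finite $T\ni1$ and all $y,y'\in Y$ which agree on $F\setminus T$.
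\end{defi}

For a sofic approximation $\Sigma=(\sigma_n:G\to\mathrm{Sym}(V_n))_n$, the topological entropy is
$$h_\Sigma(Y)=\inf_{E,\delta}\limsup_n\frac1{|V_n|}\log|\Omega_n(E,\delta)| .$$
Here $E\subset G$ is finite, $\delta>0$, and $\Omega_n(E,\delta)$ is the set of $y\in A^{V_n}$ such that $(y_{\sigma_n(g)v})_{g\in E}$ is admissible for all but $\delta|V_n|$ vertices $v$. We bound it by revealing the vertices in random order, as in the entropy formulas of Austin and Podder \cite{AP} and Brice\~no \cite{Br2}.

\begin{proof}[Proof of Theorem \ref{equal}]
By Theorem \ref{main}(b), all Bernoulli shifts with base entropy less than $c(Y)$ embed. Their sofic entropy is their base entropy \cite{Bo1}, so the variational principle \cite{KL} gives $c(Y)\le h_\Sigma(Y)$.

For the other inequality fix $\epsilon>0$. There are $F$ and a rule such that
\begin{equation}\label{dom}
q_w\le e^\epsilon\,\pi^y_T\qquad\text{for all $y\in Y$ extending $w$, where }T=F\setminus\mathrm{dom}(w).
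\end{equation}
Indeed, apply Definition \ref{ssm} with $\epsilon_1^2$, for $\epsilon_1$ small. Take one of the laws $\pi_T^y$, discard the letters of probability less than $\epsilon_1$, normalize, and approximate by rationals.

Call $v\in V_n$ \textbf{good} when $g\mapsto\sigma_n(g)v$ is injective on $F^2$ and $\sigma_n(g)\sigma_n(h)v=\sigma_n(gh)v$ for $g,h\in F^2$. Call it \textbf{deep} when all vertices of $\sigma_n(F^2)v$ are good. All but $o(|V_n|)$ vertices are deep. A partial labelling of the good vertices is \textbf{legal} when no good vertex sees a forbidden pattern in its $F^2$-neighbourhood. By TSSM a legal labelling extends legally to any further good vertex. Let $\Omega_n$ be the set of legal labellings of all good vertices.

By erasing and refilling, each element of $\Omega_n(F^2,\delta)$ agrees with an element of $\Omega_n$ outside $(\delta+o(1))|V_n|$ vertices. Letting $\delta\to0$, we get
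$$h_\Sigma(Y)\le\limsup_n\frac1{|V_n|}\log|\Omega_n| .$$

Give the good vertices independent uniform labels $z$, and fill them in by increasing label. At a deep vertex we use the rule $q$. At another vertex $v$ we use the conditional law $P_v$ of its letter, given the earlier letters, under the uniform measure on $\Omega_n$. At a deep vertex, $P_v$ is an average of laws $\pi_T^y$ with $y$ extending $w$. To see this, condition further on all letters outside $\sigma_n(T)v$. So \eqref{dom} gives $q_w\le e^\epsilon P_v$.

Multiplying over the vertices, every output has probability at most $e^{\epsilon|V_n|}/|\Omega_n|$ given $z$. Thus
$$\log|\Omega_n|\le\epsilon|V_n|+H(\text{output}\,|\,z).$$
By the chain rule, the last term is the sum over the vertices of the mean entropy of the law used there. Each letter of $\Phi_q$ depends almost surely on finitely many labels, and $\sigma_n$ converges locally to $G$. Hence this sum is $(\mathbb E\,H(q_w)+o(1))|V_n|$. By \eqref{seq} we get $h_\Sigma(Y)\le c(Y)+\epsilon$.
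\end{proof}

\subsection{Failure of universality at the topological entropy}
We use expander codes \cite{SS}. Parity checks were used by Austin, Bowen and Shriver \cite{ABS} to exclude Bernoulli direct factors over certain groups. Here we need all non-amenable groups, all sofic approximations, and a safe symbol.

\begin{proof}[Proof of Theorem \ref{gap}]
By Kesten's criterion there is a list $s_1,\dots,s_\Delta$ of elements of $G$, with repetitions allowed and $4\mid\Delta$, such that $\frac1\Delta\sum_is_i$ has norm at most $1/20$ in the regular representation. Take a prime $p\ge\Delta$ and a Reed--Solomon code $\mathcal R\subset\mathbb F_p^\Delta$ of dimension $3\Delta/4$. Two distinct words of $\mathcal R$ differ in more than $\Delta/4$ entries.

Let $A=\{*\}\cup(\mathcal R\times\{1,\dots,N\})$, with $N$ large. The \textbf{row} of the letter $(r,j)$ is $r$, and the row of $*$ is $0$. The \textbf{column} of $y$ at $g$ is the vector whose $i$-th entry is the $i$-th entry of the row of $y_{s_ig}$. We let $Y$ be the set of $y$ such that, for every $g$, either some $y_{s_ig}$ is $*$ or the column at $g$ lies in $\mathcal R$. This is a subshift of finite type with safe symbol $*$.

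Consider labellings of $V_n$ without $*$. The rows form a vector space of dimension $\frac34\Delta|V_n|$, and the columns impose $\frac14\Delta|V_n|$ linear equations. A finite pattern satisfying the conditions it contains extends by $*$ to a point of $Y$. Hence, for every $\Sigma$,
\begin{equation}\label{low}
h_\Sigma(Y)\ge\log N+\tfrac\Delta2\log p .
\end{equation}

Now let $\Phi$ be an equivariant map from a Bernoulli shift to $Y$. We claim that
\begin{equation}\label{up}
H(\Phi_1)\le\log N+\tfrac\Delta3\log p .
\end{equation}
Let $\epsilon=\P(\Phi_1=*)$. If $\epsilon>\frac1{80\Delta}$, then $H(\Phi_1)\le\log2+\Delta\log p+(1-\epsilon)\log N$. This is at most $\log N$, provided $N$ was chosen large in terms of $\Delta$ and $p$.

Assume $\epsilon\le\frac1{80\Delta}$. Let $\omega^t$ be obtained from the Bernoulli point $\omega$ by resampling each coordinate independently with probability $t$. Let $D_t$ (resp. $E_t$) be the event that $\Phi(\omega)$ and $\Phi(\omega^t)$ have different rows (resp. columns) at $1$. By invariance, the mean proportion $e_t$ of entries that differ is the same for rows and for columns. Rows always lie in $\mathcal R$, and both columns do outside an event of probability $2\Delta\epsilon\le1/40$. Thus
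$$\P(D_t)/4\le e_t\le\P(D_t),\qquad\P(E_t)\le4e_t+1/40 .$$
If the columns differ in entry $i$, then $E_t\cap s_i^{-1}D_t$ occurs. The pair $(\omega,\omega^t)$ is again a Bernoulli shift, so its representation on functions of mean zero is contained in a multiple of the regular representation. Therefore
$$e_t\le\frac1\Delta\sum_i\P(E_t\cap s_i^{-1}D_t)\le\P(D_t)\P(E_t)+\frac1{20}\sqrt{\P(D_t)\P(E_t)} .$$
If $\P(D_t)=1/40$, these inequalities give $\P(E_t)\le5\P(D_t)$ and then $\frac14\le\frac18+\frac{\sqrt5}{20}$, which is false. But $t\mapsto\P(D_t)$ is continuous, as one sees by approximating $\Phi_1$ by functions of finitely many coordinates, and it vanishes at $0$. So $\P(D_1)<1/40$.

Since $\omega$ and $\omega^1$ are independent, the row of $\Phi_1$ takes one value with probability more than $39/40$. It follows that
$$H(\Phi_1)\le\log N+2\log2+\tfrac\Delta{40}\log p,$$
which implies \eqref{up} because $\Delta\geq4$ and $p\ge5$.

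If $\Phi$ is an embedding, then $\Phi_1$ generates, and the Rokhlin entropy of the Bernoulli shift is at most $H(\Phi_1)$. As $G$ is sofic, this entropy is the base entropy. So a Bernoulli shift whose base entropy lies strictly between the bounds in \eqref{up} and \eqref{low} does not embed in $Y$.
\end{proof}

\end{document}
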